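\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cpx}{\mathbb{K}}
\newcommand{\bo}{\partial}

\title{A Simple Reduction from Linear Systems to\\
Bottleneck-Optimal Cycles in 3-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homology class of a 3D mesh has many representative cycles, and one way to choose among them is to make the heaviest edge as light as possible. Chambers, Parsa and Schreiber showed that solving a sparse $n\times n$ linear system over $\Z_2$ reduces, in $O(n^2\log n)$ time, to finding such a bottleneck-optimal cycle in a 3-manifold of size $O(n^2)$ in $\R^3$. Their proof triangulates the complement of a link that encodes the matrix. We give a short proof that uses no links. Our manifold is a block of unit cubes with $n$ straight tunnels, the same for all matrices, and each column is a planar polygon in a cross-section of the block. The reduction takes $O(n^2)$ time and does not need sparsity. By discarding unused parts of the block we also obtain a reduction that is linear in the size of a sparse input, which answers a question of the same authors.
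\end{abstract}

\section{Introduction}

The first homology group of a solid describes its tunnels, but it does not single out a curve around any of them. To display or measure a homology class of a mesh, one has to select a cycle of edges from that class. Weights on the edges suggest two ways to do so. A \emph{bottleneck-optimal} cycle minimizes the largest weight that it uses. The \emph{lex-optimal} cycle breaks the remaining ties by the second largest weight, then by the third, and so on.

Both cycles can be found by linear algebra in any simplicial complex. For a mesh in $\R^3$ one might expect geometry to provide a shortcut, as it does for Betti numbers. The main theorem of Chambers, Parsa and Schreiber~\cite[Section~5]{CPS} shows that such a shortcut would also speed up linear algebra. It gives an $O(n^2\log n)$-time reduction from solving $Ax=b$ over $\Z_2$, where $A$ is $n\times n$ with $O(n)$ non-zero entries, to computing a bottleneck-optimal cycle in a 3-manifold of size $O(n^2)$ in $\R^3$. The purpose of this paper is to give a simpler proof of that theorem.

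\subsection{Contributions}

The proof in~\cite{CPS} draws a link diagram whose linking numbers are the entries of $A$, and uses sparsity to bound the number of crossings. It then applies a construction of Hass, Lagarias and Pippenger~\cite{HLP} to place the link in a triangulated ball, removes tubular neighborhoods of the components that stand for the rows, and appeals to the homology of link complements.

We replace all of these steps by one planar picture, Figure~\ref{fig:comb}. In a plate with $n$ holes, any set of holes can be enclosed by a single simple polygon of length $O(n)$, so any column of $A$ can be drawn there. Different columns would intersect, so we thicken the plate and draw each at its own height. The result lies on the integer grid, where the embedding, the triangulation and the size bound are immediate. The only homology group we need is that of a disk with holes. The whole proof is in Section~\ref{ssec:main}. It gives the theorem of~\cite{CPS} without the sparsity assumption and without the logarithmic factor (Theorem~\ref{t:main}).

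Section~\ref{ssec:more} contains further results, on which that proof does not depend. For a matrix with $N$ non-zero entries, a part of the same manifold gives a reduction of size and time $O(n+N)$ (Theorem~\ref{t:linear}). We also recover, with this improved bound, the consequences drawn in~\cite{CPS} for lex-optimal cycles and persistent homology. As in~\cite{CPS}, these results compare problems with one another and are not unconditional lower bounds.

\subsection{Related work}

The closest work is~\cite{CPS}, and we know of no other proof of its theorem. We keep its overall scheme: rows become independent homology classes, columns become disjoint closed curves of light edges, and a solution is read from the curves that occur in an optimal cycle. Our contribution is the manifold and the placement of the curves in it. The authors of~\cite{CPS} point out that their reduction is too slow to say anything about randomized algorithms, which handle sparse systems in nearly quadratic time~\cite{Wie}, and they ask for one that is linear in the size of $A$. Theorem~\ref{t:linear} provides it.

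The idea of recording a row or column of a matrix by a surface with one hole per non-zero entry is older. Chen and Freedman~\cite{CF} use it to prove hardness of homology localization, and Edelsbrunner and Parsa~\cite{EP} use it to reduce matrix rank to Betti numbers. Recent work applies it to approximate barcodes~\cite{KM} and optimal persistent volumes~\cite{HNZ}. The complexes in these reductions are not required to lie in $\R^3$. Our polygons are band sums of the boundaries of the holes, a classical operation, and the layout in Section~\ref{ssec:more} is the familiar two-layer crossbar of circuit design.

On the algorithmic side, Cohen-Steiner, Lieutier and Vuillamy~\cite{CLV} compute lex-optimal cycles in cubic time by matrix reduction. Dey~\cite{Dey} computes the persistence diagram of a height function on a complex of size $m$ in $\R^3$ in $O(m\log m)$ time.

\section{Background}

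We use only textbook material on homology~\cite{EH} and piecewise linear (PL) topology~\cite{RS}. Running times refer to a RAM with words of logarithmic length.

\paragraph{Complexes and manifolds.}
The \emph{size} of a simplicial complex is its number of simplices. By a \emph{3-manifold in $\R^3$} we mean a finite geometric simplicial complex in $\R^3$, given with the coordinates of its vertices, whose underlying space is a PL 3-manifold with boundary. Equivalently, the link of each vertex is a 2-sphere or a disk.

\paragraph{Triangulating boxes.}
Order the corners of an axis-parallel box coordinatewise. The totally ordered sets of corners span the \emph{standard triangulation} of the box~\cite{Fre}. It has six tetrahedra and contains the edges of the box. On each face of the box it restricts to the triangulation given by the same rule. Hence, if any two boxes of a family are disjoint or meet in a common face of some dimension, their standard triangulations form a simplicial complex.

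\paragraph{Homology.}
Coefficients are in $\Z_2$, so a chain is a set of simplices. A \emph{cycle} is a set of edges with even degree at every vertex. Two cycles of a complex $\cpx$ are \emph{homologous} if their sum is the boundary of a 2-chain, and $[z]\in H_1(\cpx)$ denotes the class of $z$. We regard a union of 2-dimensional faces of boxes as the 2-chain formed by its triangles.

\section{Bottleneck and lex-optimal cycles}

Let the edges of $\cpx$ carry distinct positive weights. The \emph{bottleneck norm} of a cycle is the largest weight of one of its edges, and is $0$ for the empty cycle. A cycle $z$ is \emph{lexicographically smaller} than a different cycle $z'$ if the heaviest edge of $z+z'$ belongs to $z'$. There are two corresponding optimal homologous cycle problems~\cite{CPS,CLV}.

\paragraph{Bottleneck-OHCP.}
Given $\cpx$, the weights and a cycle $\zeta$, find a cycle of least bottleneck norm in $[\zeta]$.

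\paragraph{Lex-OHCP.}
Given the same input, find the lexicographically smallest cycle in $[\zeta]$.

\section{Reductions}

Let $A=(a_{ij})$ be any $n\times n$ matrix over $\Z_2$, and let $b\in\Z_2^n$.

\subsection{The main reduction}\label{ssec:main}

Let the \emph{plate} $P$ be the rectangle $[0,4n+2]\times[0,5]$ minus the interiors of the $n$ unit squares
\[
    Q_i=[4i,4i+1]\times[3,4],\qquad i=1,\dots,n.
\]
This is a disk with $n$ holes, so
\[
    M=P\times[0,n]
\]
is a PL 3-manifold. It consists of $n(19n+10)$ unit cubes, which we give their standard triangulations. We identify $P$ with $P\times\{0\}$, write $\mu_i=\bo Q_i$, and take as input cycle $\zeta=\sum_i b_i\mu_i$.

For column $j$, form a \emph{comb} from the strip $B=[0,4n+2]\times[0,1]$ and one tooth per non-zero entry:
\[
    D_j=B\;\cup\bigcup_{i\,:\,a_{ij}=1}[4i,4i+1]\times[1,4].
\]
The comb is a disk, and it contains $Q_i$ exactly when $a_{ij}=1$; see Figure~\ref{fig:comb}. Let $\lambda_j=\bo D_j\times\{j\}$ be its outline, placed at height $j$. Then $\lambda_1,\dots,\lambda_n$ are simple closed curves made of edges of $M$, and they are disjoint because their heights differ.

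Call the edges of these curves \emph{light}, and call a cycle light if all its edges are light. Assign the weights $1,2,3,\dots$ to the edges of $M$ in any order that lists the light edges first.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.45]
  \draw[fill=black!12] (0,0) rectangle (14,5);
  \foreach \k in {1,2,3}{
    \draw[fill=white] (4*\k,3) rectangle (4*\k+1,4);
    \node at (4*\k+0.5,4.5) {\scriptsize $Q_{\k}$};
  }
  \draw[blue,line width=1.5pt] (0,0)--(14,0)--(14,1)--(13,1)--(13,4)--(12,4)
     --(12,1)--(5,1)--(5,4)--(4,4)--(4,1)--(0,1)--cycle;
  \node at (7,0.5) {\scriptsize $B$};
  \node[blue] at (1.8,1.7) {$\lambda_j$};
  \begin{scope}[shift={(17,0)}]
    \fill[black!12] (0,0) rectangle (14,1);
    \fill[black!12] (4,1) rectangle (5,2);
    \fill[black!12] (12,1) rectangle (13,2);
    \foreach \k in {1,2,3}{
      \draw[fill=black!12] (4*\k-1,2) rectangle (4*\k+2,5);
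      \draw[fill=white] (4*\k,3) rectangle (4*\k+1,4);
      \node at (4*\k+0.5,4.5) {\scriptsize $F_{\k}$};
    }
    \draw[blue,line width=1.5pt] (0,0)--(14,0)--(14,1)--(13,1)--(13,4)--(12,4)
       --(12,1)--(5,1)--(5,4)--(4,4)--(4,1)--(0,1)--cycle;
    \node at (7,0.5) {\scriptsize $B$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the cross-section of $M$ at height $j$ when column $j$ is $(1,0,1)^t$. The curve $\lambda_j$ encloses the first and third holes. Right: the part that is kept in Section~\ref{ssec:more}.}
\label{fig:comb}
\end{figure}

\begin{lemma}\label{l:main}
The light cycles in $[\zeta]$ are exactly the sums $\sum_j x_j\lambda_j$ with $Ax=b$.
\end{lemma}

\begin{proof}
Each vertex of $\lambda_j$ meets exactly two light edges, and a light cycle contains both or neither. A light cycle therefore contains all of $\lambda_j$ or none of it. So the light cycles are the sums $\sum_j x_j\lambda_j$ with $x\in\Z_2^n$.

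Let the 2-chain $S_j$ consist of the unit squares of $D_j$ other than the holes, placed at height $j$, together with the tunnel walls $\mu_i\times[0,j]$ for which $a_{ij}=1$. Then
\begin{equation}\label{e:column}
    \bo S_j=\lambda_j+\sum_i a_{ij}\mu_i,
    \qquad\text{and hence}\qquad
    \Bigl[\sum_j x_j\lambda_j\Bigr]=\sum_i (Ax)_i\,[\mu_i].
\end{equation}
The boundaries of the holes form a basis for the first homology of the disk with holes $P$, and $M$ deformation retracts onto $P$. Thus the $[\mu_i]$ are independent in $H_1(M)$, and the class in~\eqref{e:column} equals $[\zeta]=\sum_i b_i[\mu_i]$ if and only if $Ax=b$.
\end{proof}

\begin{theorem}\label{t:main}
For every $n\times n$ matrix $A$ over $\Z_2$, sparse or not, the task of finding a solution of $Ax=b$ or reporting that none exists reduces in deterministic $O(n^2)$ time to one instance of Bottleneck-OHCP on a 3-manifold of size $O(n^2)$ in $\R^3$.
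\end{theorem}

\begin{proof}
The manifold $M$ has $O(n^2)$ simplices and each $\lambda_j$ has $O(n)$ edges, so the instance can be written down in $O(n^2)$ time. Let $z_*$ be any bottleneck-optimal cycle in $[\zeta]$. If $z_*$ is light, set $x_j=1$ exactly when $z_*$ has an edge at height $j$. By Lemma~\ref{l:main}, $Ax=b$. If $z_*$ is not light, then $[\zeta]$ contains no light cycle, since such a cycle would have smaller norm. By Lemma~\ref{l:main}, the system has no solution. In both cases one pass over $z_*$ gives the answer.
\end{proof}

\subsection{Linear size and further consequences}\label{ssec:more}

The proof used only the parts of $M$ near the tunnels and the combs. When $A$ is sparse, these parts can be assembled from a small number of long boxes. Suppose that $A$ is given as a list of its $N$ non-zero entries. Let $F_i\subset P$ be the ring of eight unit squares around $Q_i$, and let $J_j=[j-\frac12,j]$. Define $M'\subset M$ as the union of
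\begin{itemize}
    \item a \emph{pipe} $F_i\times[0,n]$ for each row $i$,
    \item a \emph{bar} $B\times J_j$ for each column $j$, and
    \item a \emph{connector} $[4i,4i+1]\times[1,2]\times J_j$ for each entry $a_{ij}=1$.
\end{itemize}

\begin{theorem}\label{t:linear}
If $A$ has $N$ non-zero entries, then solving $Ax=b$ reduces in deterministic $O(n+N)$ time to one instance of Bottleneck-OHCP on a 3-manifold of size $O(n+N)$ in $\R^3$.
\end{theorem}

\begin{proof}
The pipes and bars are pairwise disjoint PL 3-manifolds. The connectors are pairwise disjoint boxes. Each meets the pipes and bars in exactly two opposite faces, one on the boundary of a pipe and one on the boundary of a bar. So $M'$ is obtained by attaching 1-handles, and is a PL 3-manifold, possibly disconnected.

Divide each pipe into eight long boxes, one per square of $F_i$. For each entry $a_{ij}=1$, cut all eight boxes of pipe $i$ at the heights $j-\frac12$ and $j$, and cut bar $j$ where the first coordinate is $4i$ or $4i+1$. Counting the connectors, this gives at most
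\[
    8(n+2N)+(n+2N)+N
\]
boxes. Within a pipe or a bar, the boxes meet in common faces. Each end of a connector is now a full face of one of these boxes, so the same holds throughout $M'$. The standard triangulations therefore make $M'$ a complex of size $O(n+N)$. After bucket sorting the entries into row-major and column-major order, we build it in $O(n+N)$ time by walking along each pipe and each bar.

The curves $\mu_i$ and $\lambda_j$ are unions of edges of the boxes, so we can define $\zeta$ and the weights as before. Each $S_j$ is a union of faces of the boxes: its part at height $j$ consists of the top of bar $j$ and, for each $a_{ij}=1$, the top of a connector and the top of one box of pipe $i$; its walls lie in pipes that were cut at height $j$. Hence~\eqref{e:column} holds in $M'$. The $[\mu_i]$ are independent in $H_1(M')$, because their images in $H_1(M)$ are. The proof of Lemma~\ref{l:main} and the decoding in Theorem~\ref{t:main} now apply unchanged.
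\end{proof}

There is a converse up to a logarithmic factor. In a complex of size $m$, the class $[\zeta]$ contains a cycle of norm at most $r$ if and only if the boundary of some 2-chain $c$ agrees with $\zeta$ on all edges heavier than $r$, in which case $\zeta+\bo c$ is such a cycle. This is a linear system in $c$ with $O(m)$ non-zero entries, and a binary search on the weights solves Bottleneck-OHCP with $O(\log m)$ such systems.

A cycle with smaller bottleneck norm is also lexicographically smaller. The lex-optimal cycle is therefore bottleneck-optimal, and we obtain the following.

\begin{corollary}
Theorems~\ref{t:main} and~\ref{t:linear} hold with Lex-OHCP in place of Bottleneck-OHCP.
\end{corollary}

We turn to persistence. Let $f$ be a function on a complex $\cpx$ that is linear on each simplex; it is \emph{generic} if its values at the vertices are distinct. We need two standard facts~\cite[Chapters~VI and~VII]{EH}. First, the sub-level set $\{f\le r\}$ deformation retracts onto the subcomplex spanned by the vertices of value at most $r$. Second, the rank of $H_1(\{f\le r\})\to H_1(\cpx)$ is the number of points of the 1-dimensional persistence diagram that are born by time $r$ and never die.

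\begin{corollary}\label{c:persistence}
Computing a maximal set of independent columns of $A$, and hence its rank, reduces in $O(n+N)$ time to computing the 1-dimensional persistence diagram of a generic simplex-wise linear function on a 3-manifold, or on a 2-complex, of size $O(n+N)$ in $\R^3$.
\end{corollary}

\begin{proof}
Subdivide $M'$ barycentrically. Define $f$ by numbering the vertices $1,2,3,\dots$, beginning with those on $\lambda_1$, continuing with those on $\lambda_2,\dots,\lambda_n$ in turn, and ending with the rest. Let $r_j$ be the last number used on $\lambda_j$, and let $r_0=0$. Because of the subdivision, the vertices of value at most $r_j$ span exactly $\lambda_1\cup\dots\cup\lambda_j$. By~\eqref{e:column} and the independence of the $[\mu_i]$, the rank of $H_1(\{f\le r_j\})\to H_1(M')$ is the rank of the first $j$ columns of $A$. So column $j$ lies outside the span of the earlier columns if and only if some point of the diagram is born in $(r_{j-1},r_j]$ and never dies. These columns form a maximal independent set. For a 2-complex, apply the same argument to the 2-skeleton of the subdivision, which has the same first homology.
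\end{proof}

The corollary applies in particular to any algorithm that outputs persistent generators with their birth and death times. It also holds with $M$ in place of $M'$ and with the bound $O(n^2)$. In that version we can supply a triangulation of the complement in a bounding box as well, since the complement also consists of unit cubes. Extending the $O(m\log m)$ bound of~\cite{Dey} from height functions to all simplex-wise linear functions would thus compute the rank of every matrix over $\Z_2$ in nearly linear time.

Finally, it is remarked in~\cite{CPS} that the reduction there extends to coefficients in $\Z$ or $\Z_p$. So does ours, with the norm of a cycle taken to be the largest weight in its support. Orient all $\mu_i$ and $\lambda_j$ counterclockwise. For a 0-1 matrix and any $b$, we then have $\bo S_j=\lambda_j-\sum_i a_{ij}\mu_i$, a light cycle has a constant coefficient along each $\lambda_j$, and the proofs are otherwise the same. If the entries are integers of absolute value at most $k$, first replace $x_j$ by unknowns $y_{j,1},\dots,y_{j,2k}$ subject to $y_{j,l}+y_{j,l+1}=0$ for $1\le l<2k$. These provide $k$ copies each of $x_j$ and $-x_j$, so every term $a_{ij}x_j$ is a sum of distinct unknowns. The result is an equivalent system with a $2kn\times 2kn$ 0-1 matrix.

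\begin{thebibliography}{99}

\bibitem{CPS}
E.~W. Chambers, S.~Parsa and H.~Schreiber.
On complexity of computing bottleneck and lexicographic optimal cycles in a homology class.
In \emph{Proc.\ 38th Symposium on Computational Geometry}, LIPIcs 224, 2022.
Section numbers refer to arXiv:2112.02380.

\bibitem{CF}
C.~Chen and D.~Freedman.
Hardness results for homology localization.
\emph{Discrete \& Computational Geometry}, 45:425--448, 2011.

\bibitem{CLV}
D.~Cohen-Steiner, A.~Lieutier and J.~Vuillamy.
Lexicographic optimal homologous chains and applications to point cloud triangulations.
In \emph{Proc.\ 36th Symposium on Computational Geometry}, LIPIcs 164, 32:1--32:17, 2020.

\bibitem{Dey}
T.~K. Dey.
Computing height persistence and homology generators in $\R^3$ efficiently.
In \emph{Proc.\ 30th ACM-SIAM Symposium on Discrete Algorithms}, 2019. arXiv:1807.03655.

\bibitem{EH}
H.~Edelsbrunner and J.~Harer.
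\emph{Computational Topology: An Introduction}.
American Mathematical Society, 2010.

\bibitem{EP}
H.~Edelsbrunner and S.~Parsa.
On the computational complexity of Betti numbers: reductions from matrix rank.
In \emph{Proc.\ 25th ACM-SIAM Symposium on Discrete Algorithms}, 152--160, 2014.

\bibitem{Fre}
H.~Freudenthal.
Simplizialzerlegungen von beschr\"ankter Flachheit.
\emph{Annals of Mathematics}, 43:580--582, 1942.

\bibitem{HLP}
J.~Hass, J.~C. Lagarias and N.~Pippenger.
The computational complexity of knot and link problems.
\emph{Journal of the ACM}, 46:185--211, 1999.

\bibitem{HNZ}
T.~Hou, A.~Nayyeri and Y.~Zhang.
Computing optimal persistent volumes: algorithms via search and NP-hardness in general.
arXiv:2612.04694, 2026.

\bibitem{KM}
B.~Kolbe and T.~Mayr.
Persistence meets resistance: doubling down on hardness.
arXiv:2608.27269, 2026.

\bibitem{RS}
C.~P. Rourke and B.~J. Sanderson.
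\emph{Introduction to Piecewise-Linear Topology}.
Springer, 1972.

\bibitem{Wie}
D.~H. Wiedemann.
Solving sparse linear equations over finite fields.
\emph{IEEE Transactions on Information Theory}, 32:54--62, 1986.

\end{thebibliography}

\end{document}
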